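\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\WT}{\mathbb W}
\DeclareMathOperator{\Coll}{Coll}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\PK}{\mathrm{PK}(\mathrm{OD})}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\title{Regularity properties of ordinal-definable sets\\in single-real extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
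\maketitle

\begin{abstract}
Answering Kanovei and Lyubetsky, Chen showed that the perfect set property for
ordinal-definable sets holds in Prikry's wide-tree extension of $L$ and fails after the
L\'evy collapse of $\omega_1^L$. We make any regular cardinal $\mu>\omega_1^L$ of $L$ the
$\omega_1$ of an extension $L[a]$ in which all sets of reals definable from ordinals and a
real not constructing $a$ have the perfect set, Baire and Ramsey properties and are
measurable. The wide-tree extension is the first of these models. Our forcing has size $\mu$.
After any smaller forcing that makes $\mu$ into $\omega_1$, the perfect set property holds
for $\Sigma^1_3$ sets and fails for a $\Pi^1_3$ set.
\end{abstract}

\section{Introduction}

A real is an element of $2^\omega$, also viewed as a subset of $\omega$. A set of reals has
the perfect set property if it is countable or has a nonempty perfect subset, and $\PK$ says
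that all ordinal-definable sets have this property. For a real $z$, let $\Reg(z)$ say that
every $\OD(z)$ set of reals has the perfect set property, is Lebesgue measurable, has the
Baire property, and is Ramsey.

Kanovei and Lyubetsky obtained $\PK$ from a product of $\omega_2^L$ collapses and raised the
problem of obtaining it with all reals in one $L[a]$ \cite[\S7B]{KL03}. Chen
\cite[Theorem~1.1]{Chen} proved that Prikry's forcing with wide trees on $\omega_1^L$
achieves this, and that $\Coll(\omega,\omega_1^L)$ does not. (With hypotheses of large
cardinal strength, $L[a]$ can even satisfy $\OD$ determinacy \cite{KS85}.)

There are two classical limits to such results. If $\omega_1=\omega_1^L$, then $\PK$ fails at
the level $\Pi^1_1$. If $L[z]$ contains every real, then there is an $\OD(z)$ Bernstein set,
which has none of the four properties. We show that everything else is possible.

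\begin{theorem}\label{thm:main}
Let $\mu>\omega_1^L$ be a regular cardinal of $L$.
\begin{enumerate}
\item There is a forcing $\PP_\mu\in L$ of size $\mu$ whose extensions have the form $L[a]$
for a real $a$, satisfy $\omega_1=\mu$, and satisfy $\Reg(z)$ for every real $z$ with
$L[z]\ne L[a]$. The wide-tree extension is a $\PP_\mu$-extension for $\mu=\omega_2^L$.
\item Suppose that $\omega_1=\mu$ in an extension of $L$ by a forcing of size less than
$\mu$. Then in that extension every lightface $\Sigma^1_3$ set has the perfect set property
and some lightface $\Pi^1_3$ set does not. In particular this holds after
$\Coll(\omega,\lambda)$, for every uncountable cardinal $\lambda$ of $L$.
\end{enumerate}
\end{theorem}

So in the first part the range of $\mu$, the set of real parameters and the size of the
forcing are all optimal. The range includes successors of singular cardinals and
inaccessible cardinals. We also obtain the open dihypergraph dichotomy of Carroy, Miller and
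Soukup \cite{CMS20} for $\OD(z)$ sets and dihypergraphs (Proposition~\ref{prop:dichotomy}).

The real $a$ will be minimal, in that $\omega_1^{L[z]}<\mu$ whenever $L[z]\subsetneq L[a]$.
For $\mu=\omega_2^L$ such a real is due to Prikry (see \cite{CKM84}), and minimal collapses
of other cardinals by tree forcings were studied by Bukovsk\'y and Copl\'akov\'a-Hartov\'a
\cite{BC90}. Sacks \cite{Sacks76} proved the analogous minimality theorem for hyperdegrees
and countable admissible ordinals. The idea of deriving perfect sets from an abundance of
generics for the whole extension appears in \cite{Chen} and, for a Sacks real, in
\cite[Theorem~5.1]{Schilhan}.

An \emph{extension} always means a set-generic extension, possibly trivial. We take
$\Coll(\omega,\lambda)$ to be $\lambda^{<\omega}$, and $N_s$ is the cylinder determined by a
string $s$. For $h\in\lambda^\omega$, let $r(h)$ be the real coding
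$\{(m,n):h(m)\le h(n)\}$. If $h$ is onto $\lambda$, it is the rank function of this relation,
so $L[r(h)]=L[h]$. We use two standard facts \cite[Lemmas~15.43 and~26.7]{Jech}. A model of
ZFC between $M$ and $M[G]$ is an extension of $M$ by a complete subalgebra, and $M[G]$ is an
extension of it. A forcing of size at most $\lambda$ that makes the uncountable cardinal
$\lambda$ countable is equivalent to $\Coll(\omega,\lambda)$.

\section{The Borel collapse}\label{sec:borel}

Fix $\mu$ as in Theorem~\ref{thm:main}. We force with infinitary Borel codes of size less
than $\mu$, modulo those that have no member collapsing everything below $\mu$.

\subsection{Codes}

A \emph{code} is a formula built from propositional variables $v_n$, $n<\omega$, by negation
and by disjunction of arbitrary sets of codes. Conjunction is defined from these. Reading
$v_n$ as $y(n)=1$, we write $y\in B$, and call $y$ a \emph{member} of $B$, if the real $y$
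satisfies $B$. This relation is absolute. A \emph{coded function} is a sequence
$F=\langle F_n:n<\omega\rangle$ of codes, with $F(y)=\{n:y\in F_n\}$. The \emph{size} of
either object is the cardinality of its transitive closure. Substitution gives codes for
statements about $y$ such as $F(y)\in B$, $F(y)=x$ and $F'(F(y))=y$. We denote these codes
by corner quotes.

Let $\beta>\omega$ and $\vec\xi<\beta$. Any statement
$L_\beta[y]\models\varphi(y,\vec\xi)$ has a code in $L$, of size at most $|\beta|$ there,
which is correct in all extensions. To obtain it, name the elements of $L_\beta[y]$ by the
terms of the ramified language and recursively replace quantifiers by disjunctions over
terms. Applied to the statement that $n$ belongs to the $\xi$th real, this gives:
\begin{equation}\label{eq:reading}
\begin{gathered}
\text{every real in $L[y]$ is $F(y)$ for a coded function $F\in L$}\\
\text{whose size in $L$ is less than $\omega_1^{L[y]}$.}
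\end{gathered}
\end{equation}

We use Shoenfield absoluteness in the following form. Let $z$ be a real, $c\in L[z]$, and
$\Phi$ a $\Sigma_1$ formula.
\begin{equation}\label{eq:abs}
\begin{gathered}
\text{If $\Phi(c)$ holds in some extension of $L[z]$, then it holds in}\\
\text{every extension of $L[z]$ in which $c$ is hereditarily countable.}
\end{gathered}
\end{equation}
To see this, call the two extensions $N$ and $N'$, and let $g$ and $g'$ be generic over them
for the collapse of the transitive closure of $c$. Then $\Phi(c)$ passes up to $N[g]$ and
down to $L[z][g]$. By homogeneity it holds in $L[z][g']$, from where it passes up to $N'[g']$
and down to $N'$. Note that ``$y\in B$'', ``$z\in L[y]$'' and ``$\lambda$ is countable in
$L[y]$'' are $\Sigma_1$.

The next lemma shows that if one member of a code makes that code countable, then members of
the code can be made to construct any given real. This remains possible while an opponent
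prescribes parts of the value of a coded function.

\begin{lemma}\label{lem:game}
Let $z$ be a real and $\lambda$ an uncountable cardinal of $L[z]$. In $L[z]$, let $C$ be a
code and $F$ a coded function, both of size at most $\lambda$. Suppose that in some extension
of $L[z]$ there is $y_0\in C$ such that $z\in L[y_0]$ and $\lambda$ is countable in $L[y_0]$.

Let $N$ be any extension of $L[z]$ in which $\lambda$ is countable, and let $b\in N$ be a
real. Then in $N$ player I has a winning strategy in the following game. In round $n$,
player I plays a nonempty pruned tree $T_n\subseteq2^{<\omega}$ belonging to $L[z]$, and
player II picks $t_n\in T_n$. Player I wins if there is $y\in C$ such that
\[
 b\in L[y],\qquad\text{and}\qquad t_n\subset F(y)\ \text{ and }\ F(y)\in[T_n]
 \ \text{ for all }n.
\]
In particular, $N$ contains some $y\in C$ with $b\in L[y]$.
\end{lemma}

\begin{proof}
By \eqref{eq:abs} we may take $y_0$ in a $\Coll(\omega,\lambda)$-extension of $L[z]$. The
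intermediate model $L[y_0]$ is then an extension of $L[z]$ by an algebra with a dense subset
of size at most $\lambda$, and it makes $\lambda$ countable. Hence $L[y_0]=L[z][h_0]$ for
some $\Coll(\omega,\lambda)$-generic $h_0$. Since $\omega_1^{L[y_0]}=(\lambda^+)^{L[z]}$,
\eqref{eq:reading} gives a coded function $\Psi\in L$, of size at most $\lambda$ in $L[z]$,
with $\Psi(y_0)=z\oplus r(h_0)$. Fix a name $\tau\in L[z]$ for a real with $\tau[h_0]=y_0$,
and a string $p\subset h_0$ forcing that $\tau\in C$ and $\Psi(\tau)=z\oplus r(\dot h)$.

Let $\mathcal E$ consist of the variables and all subcodes of $C$, the $F_n$ and the
$\Psi_n$. For $E\in\mathcal E$, consider the strings that decide $\tau\in E$ and that, if $E$
is a disjunction and they force it, force a particular disjunct. These strings form a dense
open set. List these sets in $L[z]$ as $\langle D_\xi:\xi<\lambda\rangle$. Suppose that
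$h\in\lambda^\omega\cap N$ extends $p$ and has an initial segment in each $D_\xi$. Put
$y_h(n)=1$ just when an initial segment of $h$ forces $\tau(n)=1$. Induction on
$E\in\mathcal E$ gives
\[
 y_h\in E\iff\text{some initial segment of $h$ forces }\tau\in E.
\]
It follows that $y_h\in C$, that $\Psi(y_h)=z\oplus r(h)$, and that $t\subset F(y_h)$ exactly
when an initial segment of $h$ forces $t\subset F(\tau)$.

Working in $L[z]$, associate with each string $s$ the nonempty pruned tree
\[
 T(s)=\{t\in2^{<\omega}:\text{some }s'\supseteq s\text{ forces }t\subset F(\tau)\},
\]
and choose pairwise incompatible strings $s^t\supseteq s$, for $t\in T(s)$, with
$s^t\forces t\subset F(\tau)$. To arrange incompatibility, first choose such strings
arbitrarily, and then append to them distinct ordinals that occur in none of them. Enough
ordinals are available because $\lambda$ is uncountable in $L[z]$.

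In $N$ fix a surjection $e:\omega\to\lambda$. Player I starts with $s_0=p$ and plays
$T_n=T(s_n)$. After the reply $t_n$, let $s_{n+1}$ be the $L$-least extension of
\[
 (s_n)^{t_n}{}^\frown\langle b(n),e(n)\rangle
\]
that lies in $D_{e(n)}$. At the end, $h=\bigcup_ns_n$ is onto $\lambda$ and has an initial
segment in every $D_\xi$. Thus $y_h\in C$, $t_n\subset F(y_h)$ and $F(y_h)\in[T_n]$ for all
$n$, and $z,h\in L[y_h]$.

The whole construction can be recovered in $L[z,h]$. Given $s_n$, the node $t_n$ is the
unique $t\in T(s_n)$ with $(s_n)^t\subset h$. The next two entries of $h$ are $b(n)$ and
$e(n)$, and these determine $s_{n+1}$. Hence $b\in L[y_h]$.
\end{proof}

\subsection{The generic real}

Call a real $y$ \emph{high} if $\omega_1^{L[y]}\ge\mu$. This is a $\Sigma_1$ statement about
$y$ and $\mu$. Let $\PP_\mu$ be the set of codes in $L_\mu$ that have a high member in some
extension of $L$. For codes $B,B'\in L_\mu$, put $B\le B'$ if in every extension of $L$ all
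high members of $B$ are members of $B'$. By \eqref{eq:abs} both notions can be tested in the
$\Coll(\omega,\mu)$-extension. So $\PP_\mu$ is a preorder in $L$ of size $\mu$. For a high
real $y$ in any extension of $L$, the set
\[
 G_y=\{B\in L_\mu:B\text{ is a code and }y\in B\}
\]
is a filter on $\PP_\mu$.

\begin{lemma}\label{lem:criterion}
Let $\lambda<\mu$ be an uncountable cardinal of $L$, and let $B\in L$ be a code of size at
most $\lambda$ in $L$. If some extension of $L$ contains $y\in B$ such that $\lambda$ is
countable in $L[y]$, then $B\in\PP_\mu$.
\end{lemma}

\begin{proof}
Let $g$ be $\Coll(\omega,\mu)$-generic over $L$. Lemma~\ref{lem:game} with $z=\varnothing$,
$N=L[g]$ and $b=r(g)$ gives a member of $B$ that constructs $g$. It is high.
\end{proof}

The preservation argument below follows the usual pattern of idealized forcing \cite{Zap08},
in which the points generic over a small model are shown to form a condition.

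\begin{lemma}\label{lem:omega1}
If $G$ is $\PP_\mu$-generic over $L$, then $G=G_a$ for a real $a$ with $L[G]=L[a]$ and
$\omega_1^{L[a]}=\mu$.
\end{lemma}

\begin{proof}
For a code $E\in L_\mu$, let $D(E)$ consist of the conditions that lie below $E$ or below
$\neg E$ and that, if $E$ is a disjunction and they lie below it, lie below one of its
disjuncts. This set is dense: take a high member of a given condition and conjoin a suitable
code that it satisfies. Put $a=\{n:v_n\in G\}$. Since $G$ meets every $D(E)$, induction on
$E$ gives
\begin{equation}\label{eq:truth}
 a\in E\iff E\in G.
\end{equation}
In particular $L[G]=L[a]$.

For $\nu<\mu$, let $K_\nu$ be the set of conditions of the form
\[
 B\wedge\code{L_\beta[y]\models\nu\text{ is countable}}.
\]
To see that $K_\nu$ is dense, take a condition $B$ and let $\lambda<\mu$ be the largest of
$\omega_1$, $|\nu|$ and the size of $B$, all computed in $L$. By \eqref{eq:abs}, a
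$\Coll(\omega,\lambda)$-extension of $L$ contains $y\in B$ with $\lambda$ countable in
$L[y]$. Then $\omega_1^{L[y]}=(\lambda^+)^L$, so $\nu$ is countable in $L_\beta[y]$ for some
$\beta<(\lambda^+)^L$. The displayed code has size at most $\lambda$ and has $y$ as a member.
It is a condition by Lemma~\ref{lem:criterion}. Hence $a$ is high.

It remains to show that $\mu$ stays uncountable. Work in $L$. Let $B$ be a condition, $\dot f$
a name for a function from $\omega$ to $\mu$, and $A_n$ the set of conditions deciding
$\dot f(n)$. Since $\mu$ is regular, closing off $\omega$ times gives an ordinal $\delta$ of
cofinality $\omega$, with $\omega_1<\delta<\mu$ and $B\in L_\delta$, such that each of the
sets
\[
 A_n\ \ (n<\omega),\qquad K_\nu\ \ (\nu<\delta),\qquad D(E)\ \ (E\in L_\delta)
\]
meets $L_\delta$ in a dense subset of $\PP_\mu\cap L_\delta$. Put
\[
 C=B\wedge\bigwedge_{n<\omega}\bigvee(A_n\cap L_\delta).
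\]
This code has size at most $|\delta|$.

Force over $L$ with $\PP_\mu\cap L_\delta$ below $B$. The proof of \eqref{eq:truth} gives a
real $y$ that is a member of every condition in the generic filter. Thus $y\in C$, and every
$\nu<\delta$ is countable in $L[y]$. As $\delta$ has cofinality $\omega$ in $L$, it is
countable in $L[y]$ too. By Lemma~\ref{lem:criterion}, $C$ is a condition. By
\eqref{eq:truth}, it forces that every value of $\dot f$ is decided by a condition in
$L_\delta$. There are fewer than $\mu$ such values, so $C$ forces that $\dot f$ is not onto.
\end{proof}

From now on $a$ is the generic real and $\dot a$ is its canonical name.

\begin{lemma}\label{lem:minimal}
If $y\in L[a]$ is high, then $G_y$ is $\PP_\mu$-generic over $L$ and $L[y]=L[a]$.
\end{lemma}

\begin{proof}
By \eqref{eq:reading}, $y=F(a)$ for some $F\in L_\mu$. Fix $B\in G_a$ forcing that
$F(\dot a)$ is high. Given a condition $B_1\le B$, take a generic real $a_1\in B_1$ and put
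$w=F(a_1)$. Then $\omega_1^{L[w]}=\mu$, so $B_1$ and $F$ are hereditarily countable in
$L[w]$. By \eqref{eq:abs}, $L[w]$ contains some $u_1\in B_1$ with $F(u_1)=w$. Write
$u_1=F'(w)$ with $F'\in L_\mu$. The real $u_1$ is high because it constructs $w$. Hence
$B_1\wedge\code{F'(F(u))=u}$ is a condition.

By density there is $F'\in L_\mu$ with $F'(F(a))=a$, and so $L[y]=L[a]$. Let
\[
 B'=\code{F'(F(u))=u},\qquad B''=\code{F(F'(w))=w}.
\]
In every extension, $F$ maps the members of $B'$ bijectively onto those of $B''$, with
inverse $F'$. This bijection preserves degrees of constructibility and therefore highness.
Consequently $E\mapsto B''\wedge\code{F'(w)\in E}$ is an isomorphism from the conditions
below $B'$ to those below $B''$, once equivalent conditions are identified. It carries the
conditions containing $a$ to those containing $y$. So $G_y$ is generic.
\end{proof}

The forcing theorem, applied to $G_y$, gives the consequence that we need. For $B\in\PP_\mu$,
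$F\in L_\mu$ and ordinals $\vec\alpha$,
\begin{equation}\label{eq:transfer}
\begin{gathered}
\text{if $B\forces\varphi(F(\dot a),\vec\alpha)$ and $y\in L[a]$ is a high member of $B$,}\\
\text{then $L[a]\models\varphi(F(y),\vec\alpha)$.}
\end{gathered}
\end{equation}

\subsection{Regularity}

\begin{lemma}\label{lem:local}
For each formula $\varphi$ there is a formula $\varphi^*$ such that, for all ordinals
$\vec\alpha$ and all reals $x\in L[a]$ that are not high,
\[
 L[a]\models\varphi(x,\vec\alpha)\iff L[x]\models\varphi^*(x,\vec\alpha,\mu).
\]
\end{lemma}

\begin{proof}
Let $\varphi^*$ say that there are $B\in\PP_\mu$ and $F\in L_\mu$ such that
$B\forces\varphi(F(\dot a),\vec\alpha)$ over $L$, and $\Coll(\omega,\mu)$ forces that
$C=B\wedge\code{F(y)=x}$ has a high member.

If $\varphi(x,\vec\alpha)$ holds in $L[a]$, choose $F\in L_\mu$ with $F(a)=x$ and $B\in G_a$
forcing $\varphi(F(\dot a),\vec\alpha)$. Then $a$ is a high member of $C$, and \eqref{eq:abs}
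gives $\varphi^*$ in $L[x]$.

Conversely, let $B$ and $F$ witness $\varphi^*$. Let $\lambda$ be the larger of $\omega_1$
and the size of $C$, computed in $L[x]$. Then $\lambda<\mu$, so a high member of $C$ makes
$\lambda$ countable, and it constructs $x$. Lemma~\ref{lem:game} with $z=x$, $N=L[a]$ and
$b=a$ gives a high member of $C$ in $L[a]$. Now apply \eqref{eq:transfer}.
\end{proof}

A \emph{box-open dihypergraph} on $X\subseteq2^\omega$ is a set $H\subseteq X^\omega$ of
nonconstant sequences that is open in the box topology. A set $Y\subseteq X$ is
\emph{independent} if $Y^\omega\cap H=\varnothing$.

\begin{proposition}\label{prop:dichotomy}
In $L[a]$, let $z$ be a real that is not high, $X$ an $\OD(z)$ set of reals, and $H$ an
$\OD(z)$ box-open dihypergraph on $X$. Then either $X$ is a countable union of independent
sets, or there is a continuous $f:\omega^\omega\to X$ such that
$\langle f(u_i):i<\omega\rangle\in H$ whenever $s\in\omega^{<\omega}$ and
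$s^\frown\langle i\rangle\subset u_i$ for all $i$.
\end{proposition}

\begin{proof}
Let $\mathcal I$ be the set of trees $T\subseteq 2^{<\omega}$ in $L[z]$ for which $[T]\cap X$
is independent. Lemma~\ref{lem:local}, applied to reals coding the pairs $(T,z)$, shows that
$\mathcal I\in L[z]$. Its size there is at most $\omega_1^{L[z]}<\mu$, so it is countable in
$L[a]$. We may therefore assume that some $x\in X$ lies in no $[T]$ with $T\in\mathcal I$.

Write $X=\{x':\varphi(x'\oplus z,\vec\alpha)\}$. Choose $F,F'\in L_\mu$ with $F(a)=x$ and
$F'(a)=z$, and $B\in G_a$ forcing $\varphi(F(\dot a)\oplus F'(\dot a),\vec\alpha)$. In $L[z]$
form the code
\[
 C=B\wedge\code{F'(y)=z}\wedge\bigwedge_{T\in\mathcal I}\code{F(y)\notin[T]}.
\]
Some uncountable cardinal $\lambda<\mu$ of $L[z]$ bounds the sizes of $C$ and $F$, and
$a\in C$. So Lemma~\ref{lem:game} applies with $N=L[a]$ and $b=a$. Fix a winning strategy for
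I. For any play following it, the witness $y$ is high, and $F(y)\in X$ by
\eqref{eq:transfer}. Moreover $T_n\notin\mathcal I$ for every $n$, because $y\in C$ and
$F(y)\in[T_n]$.

Every finite position extends to a play. Hence, whenever the strategy plays a tree $T$ in
round $n$, there is $\langle x_i:i<\omega\rangle\in H$ with all $x_i\in[T]$. For each such
position choose $t^i\subset x_i$ of length at least $n$ with
$X^\omega\cap\prod_iN_{t^i}\subseteq H$. Given $u\in\omega^\omega$, let II reply in round $n$
with the node $t^{u(n)}$ chosen for the current position, and let $f(u)$ be the union of the
replies. Then $f(u)=F(y)\in X$, where $y$ is the witness for this play. The map $f$ is
continuous, since $u\restr(n+1)$ determines $f(u)\restr n$. If
$s^\frown\langle i\rangle\subset u_i$ for all $i$, the corresponding plays agree through the
move of I in round $|s|$. Thus $\langle f(u_i):i<\omega\rangle$ lies in the box chosen for
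that position, and so in $H$.
\end{proof}

\begin{proposition}\label{prop:regular}
In $L[a]$, $\Reg(z)$ holds for every real $z$ with $L[z]\ne L[a]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:minimal}, $z$ is not high, so $L[z]$ has countably many reals. Let
$X=\{x:\varphi(x\oplus z,\vec\alpha)\}$. Apply Proposition~\ref{prop:dichotomy} to
$H=\{\vec x\in X^\omega:x_0\ne x_1\}$. Independent sets have at most one point, and in the
second alternative $f$ is injective on $2^\omega$. This gives the perfect set property.

The remaining arguments are those of Solovay \cite{Sol70} and Mathias \cite{Mat77}. If $x$
lies in a ccc extension of $L[z]$, then $x\oplus z$ is not high, and Lemma~\ref{lem:local}
gives
\begin{equation}\label{eq:ccc}
 x\in X\iff L[z][x]\models\varphi^*(x\oplus z,\vec\alpha,\mu).
\end{equation}
Hence $X$ agrees, on the reals random over $L[z]$, with a Borel set representing the Boolean
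value of the right side. These reals form a conull set, so $X$ is measurable. The same
argument with Cohen reals gives the Baire property.

Finally, let $U$ be a selective ultrafilter in $L[z]$. Mathias forcing relative to $U$ is
ccc, each sentence is decided by a condition with empty stem, and an infinite set is generic
over $L[z]$ if and only if it is almost contained in every member of $U$ \cite[\S2]{Mat77}.
Choose $A\in U$ such that $(\varnothing,A)$ decides the right side of \eqref{eq:ccc}. Since
$U$ is countable in $L[a]$, some infinite $m\subseteq A$ is almost contained in all its
members. Every infinite subset of $m$ is generic below $(\varnothing,A)$. So either all of
these subsets lie in $X$ or none does, and $X$ is Ramsey.
\end{proof}

\begin{remark}
One cannot have all the lightface consequences of Solovay's model. There, by Galvin's
partition theorem, every $\OD$ two-colouring of the pairs from an uncountable $\OD$ set has a
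perfect homogeneous set. This fails in every model of the form $L[a]$. Let $X$ be the set of
reals $x$ with $V=L[x]$, and let $B_x$ be the $L[x]$-least Bernstein set. Colour a pair
$x<_{\mathrm{lex}}y$ from $X$ according to whether $y\in B_x$. In any perfect subset of $X$,
the pairs containing the least point take both colours.
\end{remark}

\subsection{Wide trees}

Let $\kappa=\omega_1^L$ and $\mu=\omega_2^L$. Prikry's forcing $\WT$ consists of the nonempty
trees $T\subseteq\kappa^{<\omega}$ in $L$ whose nodes with $\kappa$ immediate successors are
dense in $T$, ordered by inclusion. It adds a cofinal $g:\omega\to\kappa$, and the generic
filter is $\{T\in\WT:g\in[T]\}$. Prikry's theorem says that every cofinal
$h:\omega\to\kappa$ in $L[g]$ is again $\WT$-generic over $L$. A proof is given in
\cite[Lemma~2.1]{Chen}.

\begin{proposition}\label{prop:wide}
If $g$ is $\WT$-generic over $L$, then $L[g]$ is a $\PP_\mu$-extension of $L$.
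\end{proposition}

\begin{proof}
For $h\in\kappa^\omega$, let $J(h)$ be the real whose $n$th row is the $h(n)$th constructible
real. Then $L[J(h)]=L[h]$, and $J(h)$ is high whenever $h$ is cofinal. Each statement
``$h(n)=\xi$'' is expressed by a countable code about $J(h)$. Hence for $T\in\WT$ there is a
code $B_T\in L_\mu$ whose members, in every extension, are the reals $J(h)$ with $h$ a
cofinal branch of $T$. Forcing below $T$ adds such a branch, so $B_T\in\PP_\mu$.

Let $D\in L$ be dense in $\PP_\mu$. Given $T\in\WT$, choose $B\in D$ below $B_T$. The code
$B\wedge B_T$ has a member in some extension and is hereditarily countable in $L[g]$. By
\eqref{eq:abs} it has a member $J(h)$ in $L[g]$. Prikry's theorem makes $h$ generic below
$T$, so some $T'\le T$ forces $J(\dot g)\in B$. As $T$ was arbitrary, the filter $G_{J(g)}$
meets $D$. It is therefore generic, and $L[J(g)]=L[g]$.
\end{proof}

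Lemma~\ref{lem:omega1} and Propositions~\ref{prop:regular} and~\ref{prop:wide} establish
Theorem~\ref{thm:main}(1).

\section{Generators of an arbitrary L\'evy collapse}\label{sec:levy}

\begin{theorem}\label{thm:generators}
Let $M$ be a transitive model of ZFC, $\lambda$ an infinite cardinal of $M$, and $g$ a
$\Coll(\omega,\lambda)$-generic sequence over $M$. In $M[g]$, the set
\[
 \Gamma=\{h\in\lambda^\omega:h\text{ is generic over }M\text{ and }M[h]=M[g]\}
\]
has no nonempty perfect subset.
\end{theorem}

For $M=L$ and $\lambda\in\{\omega,\omega_1^L\}$ this is due to Chen
\cite[Theorem~3.1 and the final remark]{Chen}. We follow his plan of selecting a point of the
perfect set by local isomorphisms with overlapping ranges, and we use his device of replacing
finitely many isomorphisms in succession. His recursion has length $\lambda$ and bounds the
ordinals used at earlier stages. We bound the number of overlapping domains instead. This
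allows a whole antichain of requirements to be met at once, so that $\omega$ steps suffice
for any $\lambda$.

Assume for a contradiction that $p$ forces $\dot K$ to be a nonempty closed subset of
$\lambda^\omega$, without isolated points and contained in $\Gamma$. For a generic
$x\supset p$, let $K_x\in M[x]$ be the value of $\dot K$.

\subsection{Charts}

Work in $M$, and let $\BB$ be the Boolean completion of $\lambda^{<\omega}$. It is atomless,
and the cylinders $N_s$ are dense in it. For generic $x$ we write $x\in E$ if $E\in\BB$
belongs to the filter of $x$. Given nonzero $E,D\in\BB$, an isomorphism $\varphi$ from
$\BB\restr E$ onto $\BB\restr D$ will be written $\varphi:E\to D$. We call $E$ its
\emph{domain} and $D$ its \emph{range}. It induces a bijection $x\mapsto\varphi(x)$ from the
generics in $E$ to those in $D$. Call $\varphi$ a \emph{chart} if $E\le N_p$ and
$E\forces\varphi(\dot x)\in\dot K$. Restrictions of charts are charts.

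By the Vop\v enka--H\'ajek theorem \cite[\S3.5]{Gri75}, two $\BB$-generic filters that give
the same extension are conjugate under an automorphism of $\BB$ in $M$. Restricting that
automorphism to a suitable condition, we obtain:
\begin{equation}\label{eq:chart}
 \text{if $x\supset p$ is generic and $y\in K_x$, then $y=\varphi(x)$ for some chart
 $\varphi$.}
\end{equation}

\begin{lemma}\label{lem:replace}
For every chart $\varphi:E\to D$ there are disjoint nonzero $b,b'\le E$ and a chart
$\psi:b'\to\varphi(b)$.
\end{lemma}

\begin{proof}
Take a generic $x\in E$ and a cylinder $N_t\le D$ containing $\varphi(x)$. Since $K_x$ has no
isolated point, there is $y\in K_x\cap N_t$ different from $\varphi(x)$. It is generic, and
$\varphi^{-1}(y)\ne x$. Choose disjoint $U,U'\le E$ with $\varphi^{-1}(y)\in U$ and
$x\in U'$. By \eqref{eq:chart}, some chart sends $x$ to $y$, and $y\in\varphi(U)$. Restrict
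it to a chart $\psi$ whose domain $b'$ is below $U'$ and whose range is below $\varphi(U)$.
Put $b=\varphi^{-1}(\psi(b'))$, so that $b\le U$.
\end{proof}

\begin{lemma}\label{lem:spread}
For every chart $\varphi:E\to D$ there is a family of charts whose domains are pairwise
disjoint with join $E$, and whose ranges form a dense subset of $\BB\restr D$.
\end{lemma}

\begin{proof}
For $A\le E$, an \emph{$m$-cover over $A$} is a family of charts $\varphi_j:E_j\to D_j$ such
that all $E_j\le A$, $\bigvee_jD_j=D$, and any $m+1$ of the $E_j$ with distinct indices have
meet $0$. Thus $\varphi$ alone is a $1$-cover over $E$.

Suppose we are given an $m$-cover over $A$ and pairwise disjoint nonzero elements
$O_i\le D$, $i\in I$. We construct charts $\chi_i$, with pairwise disjoint domains
$S_i\le A$ and with ranges below $O_i$, together with an $(m+1)$-cover over
$A\wedge\neg\bigvee_iS_i$.

For each $i$ choose $j(i)$ with $D_{j(i)}\wedge O_i\ne0$, and let
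$A_i=\varphi_{j(i)}^{-1}(D_{j(i)}\wedge O_i)$. Distinct indices with the same $j(i)$ give
disjoint elements, so any $m+1$ of the $A_i$ have meet $0$. Call a nonzero $c$
\emph{decisive} if it is below or disjoint from each $A_i$ and each $E_j$. An element that is
not decisive can be refined to lie below one more of these, which can happen at most $2m$
times. So there is a maximal antichain of decisive elements. Each $A_i$ is above some member
of this antichain, and each member is below at most $m$ of the $A_i$. Splitting every member
into $m$ parts, we obtain pairwise disjoint decisive elements $c_i\le A_i$.

Fix $i$, and let $j_1,\dots,j_k$ list the indices $j$ with $c_i\le E_j$. Put $b_0=c_i$. For
$l=1,\dots,k$, apply Lemma~\ref{lem:replace} to the restriction of $\varphi_{j_l}$ to
$b_{l-1}$. This gives disjoint nonzero $b_l,b'_l\le b_{l-1}$ and a chart
\[
 \psi_{i,l}:b'_l\to\varphi_{j_l}(b_l).
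\]
Let $S_i=b_k$, and let $\chi_i$ be the restriction of $\varphi_{j(i)}$ to $S_i$. Its range is
below $O_i$.

Put $S=\bigvee_iS_i$. The new cover consists of all the $\psi_{i,l}$, together with the
restrictions of the $\varphi_j$ to $E_j\wedge\neg S$ when this is nonzero. The domains of the
$\psi_{i,l}$ are disjoint from one another and from $S$. Hence all the new domains are below
$A\wedge\neg S$, and any $m+2$ of them have meet $0$. If $E_j$ meets $S_i$, then $j$ is one
of the indices $j_l$ listed for $i$, and $\varphi_j(S_i)$ is below the range of $\psi_{i,l}$.
So the ranges still have join $D$, as required.

Starting from $\varphi$, perform this step $\omega$ times. At step $n$, let the $O_i$ be the
nonzero elements $N_t\wedge D$ with $|t|=n$. The charts $\chi_i$ from all the steps have
pairwise disjoint domains, and every cylinder below $D$ is above one of their ranges. If the
domains leave a nonzero part of $E$ unused, add the restriction of $\varphi$ to that part.
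\end{proof}

\subsection{A point that is not a generator}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
In $M$ we build a tree of charts of height $\omega$, with any chart at the root. To obtain
the children of a chart $\varphi:E\to D$ at level $n$, apply Lemma~\ref{lem:spread}. Then
partition each resulting chart into restrictions whose domains and ranges lie below cylinders
of length $n+1$. The domains of the children partition $E$, and their ranges are dense in
$\BB\restr D$.

A generic $x$ in the domain of the root determines a branch
$\langle\varphi_n:n<\omega\rangle$ of charts whose domains contain $x$. The range of
$\varphi_n$ lies below $N_{t_n}$ for a unique $t_n$ of length $n$, and these strings
increase. Put $f(x)=\bigcup_nt_n$. It is the limit of the points $\varphi_n(x)\in K_x$, so
$f(x)\in K_x$.

Fix such an $x$. By \eqref{eq:chart} there is a chart $\theta$ with $\theta(x)=f(x)$. For
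large $n$, the domain of $\varphi_n$ is below that of $\theta$ and forces
$\theta(\dot x)=f(\dot x)$. We claim that every child $\psi:E'\to D'$ of this $\varphi_n$
satisfies
\begin{equation}\label{eq:overlap}
 D'\le\theta(E').
\end{equation}
Let $N_t\le D'$. Some descendant of $\psi$ at a level beyond $|t|$ has range below $N_t$. Its
domain $E''\le E'$ forces $t\subset f(\dot x)$, so $0<\theta(E'')\le N_t\wedge\theta(E')$.
Thus every cylinder below $D'$ meets $\theta(E')$, which proves \eqref{eq:overlap}.

Choose two children $\psi_0:E_0\to D_0$ and $\psi_1:E_1\to D_1$ of $\varphi_n$ with $D_1$
strictly below $D_0$. Then $E_0\wedge E_1=0$, whereas \eqref{eq:overlap} gives
$0<D_1\le\theta(E_0)\wedge\theta(E_1)$. This is impossible for an isomorphism.
\end{proof}

\begin{corollary}\label{cor:levels}
Let $\lambda$ be an uncountable cardinal of $L$, and let $g$ be
$\Coll(\omega,\lambda)$-generic over $L$. In $L[g]$ the perfect set property fails for a
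lightface $\Pi^1_3$ set and holds for all lightface $\Sigma^1_3$ sets.
\end{corollary}

\begin{proof}
Take $M=L$ and let $A=\{r(h):h\in\Gamma\}$. A real $x$ belongs to $A$ if and only if
\begin{enumerate}
\item[(a)] $x$ codes a prewellordering of $\omega$ whose length $\alpha$ is an infinite
cardinal of $L$ and whose rank function is $\Coll(\omega,\alpha)$-generic over $L$, and
\item[(b)] every real belongs to $L[x]$.
\end{enumerate}
Indeed, these clauses imply $L[x]=L[g]$ and $(\alpha^+)^L=\omega_1=(\lambda^+)^L$, so that
$\alpha=\lambda$. Clause (a) is a $\Pi_1$ statement about $x$, hence $\Pi^1_2$, and clause
(b) is $\Pi^1_3$. Thus $A$ is $\Pi^1_3$.

Composing $g$ with the constructible permutations of $\lambda$ gives $(\lambda^+)^L$ distinct
elements of $\Gamma$. Since $r$ is injective on surjections, $A$ is uncountable. Suppose that
$A$ has a nonempty perfect subset $P$. The surjections $h$ with $r(h)\in P$ then form an
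uncountable Borel subset of the Polish space $\lambda^\omega$, contained in $\Gamma$. This
set has a nonempty perfect subset, contradicting Theorem~\ref{thm:generators}.

For the second assertion we use the familiar construction of a perfect set of generics. Let
$X=\{x:\exists w\,\pi(x,w)\}$ be uncountable, where $\pi$ is $\Pi^1_2$. As $L$ has countably
many reals, there are names $\tau,\sigma$ and a string $q$ forcing $\pi(\tau,\sigma)$ and
$\tau\notin L$. In $L$, let $\QQ$ consist of the finite systems
$\langle q_s:s\in2^{\le n}\rangle$ in which $q_\varnothing=q$ and, for $|s|<n$, the strings
$q_{s^\frown0}$ and $q_{s^\frown1}$ extend $q_s$ and decide incompatible initial segments of
$\tau$. Order them by end extension. Since $\QQ\times\Coll(\omega,\lambda)$ is equivalent to
$\Coll(\omega,\lambda)$, the model $L[g]$ contains a $\QQ$-generic system
$\langle q_s:s\in2^{<\omega}\rangle$ over $L$.

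Any finite system can be extended by a level lying inside a prescribed dense subset of
$\lambda^{<\omega}$. Hence $h_u=\bigcup_nq_{u\restr n}$ is generic over $L$ for every
$u\in2^\omega$ in $L[g]$, and $u\mapsto\tau[h_u]$ is continuous and injective. The statement
$\pi(\tau[h_u],\sigma[h_u])$ holds in $L[h_u]$, and so in $L[g]$ by Shoenfield absoluteness.
Thus $X$ has a nonempty perfect subset.
\end{proof}

To deduce Theorem~\ref{thm:main}(2), let the given forcing have size $\lambda<\mu$ in $L$. It
collapses $\omega_1^L$, so $\lambda$ is uncountable in $L$. Below some condition in the
generic filter it makes $\lambda$ countable, and is therefore equivalent to
$\Coll(\omega,\lambda)$. Corollary~\ref{cor:levels} now applies.

\section{AI Disclosure}

The new results in this paper, their proofs and the text were produced by an AI system.

\end{document}
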